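\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{defn}{Definition}
\newenvironment{proof}{\medskip\noindent{\bf Proof.}}{\hfill\rule{.5em}{1em}\medskip}
\newcommand{\cH}{\mathcal H}
\newcommand{\cT}{\mathcal T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\p}{\partial}
\title{A Finiteness Theorem for Quaternionic-K\"ahler Manifolds with
Negative Scalar Curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We prove that only finitely many compact quaternionic-K\"ahler manifolds of
a given dimension $4n\geq 8$ and a given negative scalar curvature satisfy a
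given bound on $\int|R|^2$. In particular, two characteristic numbers
determine such a manifold up to finitely many possibilities. The same
conclusion holds if the volume is bounded above and the volume of a single
unit ball is bounded below. No diameter bound is assumed.
\end{abstract}

\begin{flushright}\small
{\em Oscura e profonda era e nebulosa\\
tanto che, per ficcar lo viso a fondo,\\
io non vi discernea alcuna cosa.}\\
Dante Alighieri, {\em Inferno} IV, 10--12
\end{flushright}

Berger's classification leaves very few possibilities for the holonomy of an
irreducible Riemannian manifold which is not locally symmetric \cite{besse}.
One of them, $Sp(n)\cdot Sp(1)$, is still not known to be realized by a
compact manifold of this kind. Metrics with this holonomy are called
{\em quaternionic-K\"ahler}. They are Einstein with non-zero scalar
curvature, and their theory divides according to its sign.

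The positive case is now understood. LeBrun and Salamon \cite{L3,LS} showed
that there are finitely many compact examples in each dimension, and their
conjecture that all of them are symmetric has recently been proved
\cite{OAI}; see also \cite{HLW,BFu}. The negative case is much less clear.
There are infinitely many compact locally symmetric examples, and
infinite-dimensional families of complete ones \cite{L2}. A finiteness
theorem must therefore bound some measure of size. Our main result is that
one number suffices. Below, $Q\subset{\rm End}(TM)$ is the parallel rank
three bundle which defines the quaternionic structure.

\begin{main}[Finiteness Theorem]
Let $n\geq 2$ and $\Lambda>0$. Up to isometry, only finitely many compact
quaternionic-K\"ahler $4n$-manifolds of scalar curvature $-16n(n+2)$ satisfy
$\int_M|R|^2\leq\Lambda$. In particular, only finitely many have given
characteristic numbers $p_1(Q)^n$ and $p_1(M)p_1(Q)^{n-1}$.
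\end{main}

This will be deduced from a statement with no hypothesis on the curvature
tensor.

\begin{main}[Bounded Volume]
Let $n\geq2$ and $V,v_0>0$. Up to isometry, only finitely many compact
quaternionic-K\"ahler $4n$-manifolds of scalar curvature $-16n(n+2)$ have
volume at most $V$ and contain a unit ball of volume at least $v_0$.
\end{main}

For locally symmetric spaces these statements amount to Wang's theorem
\cite{W}, which we use. For general metrics, Horan \cite{Ho} proved the
negative counterpart of LeBrun's rigidity theorem \cite{L1}; see also
\cite{Ha,KS}. Rigidity gives finiteness in any class of metrics which is
smoothly compact. Our hypotheses, however, allow the diameter to diverge and
the curvature to concentrate. Indeed, both theorems are false for Einstein
metrics of negative scalar curvature, because the cusps of a hyperbolic
manifold can be Dehn filled in infinitely many ways \cite{An,Ba}.

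It would be hard to classify the cusps which might form here, since every
compact hyper-K\"ahler manifold with integral K\"ahler forms gives rise to
one \cite{Ct}. We avoid doing so. In \S2 we show that a set of small
$W^{2,2}$-capacity can be cut away so that what remains is pseudoconcave in
a quaternionic sense. This disposes of the thin part and the region of large
curvature together. In \S\S3--4 we show that what remains is rigid on its
own. The model is the use of pseudoconcavity in complex geometry by
Andreotti--Grauert \cite{AG} and Siu--Yau \cite{SY}. A new difficulty is
that our concave set is merely compact and may have empty interior. In \S5
we show that a bound on $\int|R|^2$ prevents total collapse.

We do not decide whether every compact example is locally symmetric, nor
whether a volume bound alone implies finiteness.

\section{Preliminaries}

\begin{defn}
A {\em negative manifold} will mean a compact connected quaternionic-K\"ahler
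manifold $(M^{4n},g,Q)$, $n\geq2$, with $\Ric=-4(n+2)g$.
\end{defn}

We recall some standard facts \cite{besse,S1}. Locally
$T^*M\otimes\mathbb C=E\otimes H$ and $Q\otimes\mathbb C=S^2H$. Let
$I_1,I_2,I_3$ be a standard frame of $Q$, and put
$\omega_\alpha=g(I_\alpha\cdot,\cdot)$. Then
\begin{equation}\label{curv}
R(X,Y)=2\sum\omega_\alpha(X,Y)I_\alpha+R'(X,Y),
\end{equation}
where $R'(X,Y)$ commutes with $Q$ and $R'(I_\alpha X,I_\alpha Y)=R'(X,Y)$.
Also $R=R_0+W$, where the parallel tensor $R_0$ is the curvature of
quaternionic hyperbolic space and $W$ is a section of $S^4E$.

A symmetric $2$-tensor is {\em Hermitian} if it is invariant under the
$I_\alpha$. Such tensors make up the summand $\Lambda^2E$, and their
eigenvalues come in fours. Write $\Delta=\tr\nabla^2$. Let $\cH f$ be the
Hermitian part of $\nabla^2f$, let $\cH_0f$ be its trace-free part, and put
$$\cT f=(\Delta f)g-4\cH f .$$
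Thus $\cT f$ records the traces of $\nabla^2f$ on quaternionic hyperplanes.
Since $S^4E$ does not occur in $\Lambda^2E\otimes E\otimes E$, the
contraction of $W$ with a symmetric tensor has no Hermitian part. Hence only
$R_0$ enters the commutation formula for $\cH$, which reads
\begin{equation}\label{comm}
\Delta\cH_0f=\cH_0\Delta f-8n\,\cH_0f .
\end{equation}

We shall calculate on the $Sp(n)\cdot Sp(1)$-frame bundle $\mathcal F$. A
frame determines $I_1,I_2,I_3$ and a unitary basis $Z_1,\dots,Z_{2n}$ of
$T^{1,0}_{I_1}$ with $Z_{2j}=I_2\bar Z_{2j-1}$. Regard the $Z_a$ as
horizontal vector fields on $\mathcal F$. Let $e^a$ be the dual basis of
$E=\mathbb C^{2n}$, and put $\kappa=\sum e^{2j-1}\wedge e^{2j}$. On the
spaces $\cA^p$ of smooth $Sp(n)$-equivariant maps $\mathcal F\to\Lambda^pE$,
define
$$\p=\sum e^a\wedge Z_a,\qquad
\p'=-\sum e^a\wedge I_2Z_a
=\sum\big(e^{2j}\wedge\bar Z_{2j-1}-e^{2j-1}\wedge\bar Z_{2j}\big).$$
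The group $Sp(1)$ acts on $\cA^p$, and $\p,\p'$ have weights $1,-1$. The
space $\cA^p_k$ of highest weight vectors of weight $k$ is
$\Gamma(\Lambda^pE\otimes S^kH)$. The operator $\p$ restricts to
$D:\cA^p_k\to\cA^{p+1}_{k+1}$, which is the corresponding component of
$\nabla$. These operators satisfy $D^2=0$ and form Salamon's elliptic
complexes \cite{S2}.

If $Y$ is the lowering operator of $Sp(1)$, the Clebsch--Gordan rule gives
\begin{equation}\label{CG}
\p'\alpha=D'\alpha+\tfrac1{k+1}YD\alpha\qquad(\alpha\in\cA^p_k),
\end{equation}
with $D'\alpha\in\cA^{p+1}_{k-1}$. Integrate any $Sp(n)$-invariant Hermitian
form over a fiber of $\mathcal F$. Then the two terms of (\ref{CG}) are
orthogonal, and $Y$ multiplies the form by $m$ on $\cA^p_m$.

Next, $\p\p'+\p'\p=-\sum e^a\wedge e^b\wedge R(Z_a,I_2Z_b)$. The tensor
$R'(Z_a,I_2Z_b)$ is symmetric in $a,b$ and so drops out. Of the other terms
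in (\ref{curv}), only $\alpha=1$ contributes. As $I_1$ acts by $-ik$ in
weight $k$, we get
\begin{equation}\label{anti}
\p\p'+\p'\p=4k\,\kappa\wedge\qquad\mbox{in weight }k .
\end{equation}
If $f$ is a function on $M$ and the frame diagonalizes $\cH f$, with
eigenvalues $\lambda_j$, then
$\p\p'f=2\sum\lambda_je^{2j-1}\wedge e^{2j}$.

For $\tau\in\cA^{2p}$, let $[\tau]$ be the integral over $\mathcal F$ of the
ratio of $\tau\wedge\kappa^{n-p}/(n-p)!$ to $\kappa^n/n!$. Let $\sigma$ be
the anti-linear automorphism of $\Lambda^*E$ with $\sigma e^{2j-1}=e^{2j}$
and $\sigma e^{2j}=-e^{2j-1}$. Then $\sigma\p=\p'\sigma$ and
$\sigma\p'=-\p\sigma$. For $\alpha\in\cA^1$ and $\beta\in\cA^2$,
$$[\alpha\wedge\sigma\alpha]=\int|\alpha|^2,\qquad
[\beta\wedge\sigma\beta]=-\int q(\beta),\qquad
q(\beta):=|\beta|^2-|\langle\beta,\kappa\rangle|^2 .$$

\begin{prop}\label{id}
Let $w=e^\varphi$ be a positive function on $M$, let $\mu\in\cA^0_k$, and
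let $h\in\cA^1_k$. Then
\begin{align*}
\int w|\p\mu|^2-w^{-1}|\p'(w\mu)|^2
 &=\int w\,(4kn+\tfrac12\Delta\varphi)|\mu|^2,\\
\int w\,q(\p h)-w^{-1}q(\p'(wh))
 &=[w(4k\kappa+\p\p'\varphi)\wedge h\wedge\sigma h]\\
 &=\int w\,\big\langle(4k(n-1)+\tfrac12\cT\varphi)h,h\big\rangle .
\end{align*}
\end{prop}
\begin{proof}
The $Z_a$ are divergence-free, so $[\p\tau]=[\p'\tau]=0$. Put
$\p'_w=w^{-1}\p'w$. Integration by parts gives
$$\int w\,q(\p h)=[w\,\p'_w\p h\wedge\sigma h],\qquad
\int w\,q(\p'_wh)=-[w\,\p\p'_wh\wedge\sigma h].$$
By (\ref{anti}), $\p\p'_w+\p'_w\p$ is multiplication by
$4k\kappa+\p\p'\varphi$. Diagonalizing $\cH\varphi$ now gives the second
formula. The first is proved in the same way.
\end{proof}

This is an analogue of the Akizuki--Nakano identity. It matters that neither
$W$ nor the non-Hermitian part of $\nabla^2\varphi$ appears in it. Unweighted
formulas of this kind, and their spectral consequences, are well known
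\cite{C2,SW,Hm}. Taking $w=1$ and $h=\p f$, we obtain
\begin{equation}\label{MT}
\int_M(\Delta f)^2-4|\cH f|^2=8(n-1)\int_M|\nabla f|^2 .
\end{equation}
Since $4|\cH f|^2\geq(\Delta f)^2/n$, it follows that
\begin{equation}\label{gap}
\lambda_1(M)\geq 8n .
\end{equation}

\section{Concave Weights}

\begin{defn}
A smooth function $u>0$ is {\em admissible} if $\cT u+ug\geq0$.
\end{defn}

Taking the trace shows that an admissible function satisfies
$\Delta u\geq-2u$. In this section, $\|\cdot\|$ is the $L^2$ norm for the
probability measure $d\Vol/\Vol(M)$.

\begin{defn}
A smooth function $\chi\leq2$ is an {\em obstacle} if $\|\chi-2\|\leq1/20$
and $\|\Delta\chi\|\leq1/20$.
\end{defn}

We write $K^\rho$ for the open $\rho$-neighborhood of a set $K$.

\begin{prop}\label{weights}
Let $\chi$ be an obstacle on a negative manifold. There is a decreasing
family of non-empty compact sets $K_s\subset\{\chi\geq0\}$,
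$0\leq s\leq\frac12$, with the following property. For each $s$ and each
$\eta\in(0,1)$ there is an admissible $u\leq3$ such that $u\leq\eta$ outside
$K_s^\eta$, and $u\geq r$ on $K_{s+r}$ whenever $0<r\leq\frac12-s$.
\end{prop}
\begin{proof}
We first solve a penalized obstacle problem by the method of Cordes
\cite{Cor}. By (\ref{gap}), $\Delta+1$ is invertible on functions of mean
zero. By (\ref{MT}),
$$4\|\cH f\|^2\leq\|\Delta f\|^2-8\|\nabla f\|^2\leq\|(\Delta+1)f\|^2 .$$
Fix $\theta\in(0,1)$. By the contraction principle, each $G\in L^2$
determines a unique $f=\Psi(G)\in W^{2,2}$ of mean zero with
$$(\Delta+1)f=2\theta|\cH f|+G+\mbox{constant}.$$
The map $\Psi$ is Lipschitz into $W^{2,2}$, hence compact on $L^2$, and it
is positively homogeneous.

Suppose that $f=\Psi(G)$, where $G=\tau(v-\chi)_+$, $v=1+f$ and $\tau\geq0$.
Then, for some constant $c$,
\begin{equation}\label{pde}
\Delta v+p=2\theta|\cH v|,\qquad p:=v-G-c .
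\end{equation}
Square this and use (\ref{MT}). Since
$\langle G,\Delta(v-\chi)\rangle\leq0$, we find
$$8\|\nabla v\|^2+\|p\|^2\leq-2\langle p,\Delta v\rangle
\leq2\|\nabla v\|^2+2\langle G,\Delta\chi\rangle .$$
Now $\langle G,\Delta\chi\rangle=\langle f-p,\Delta\chi\rangle$, so
$6\|\nabla v\|^2+\|p\|^2\leq(\|f\|+\|p\|)/10$. With (\ref{gap}), this yields
$$\|f\|+\|p\|\leq\tfrac15,\qquad\|\nabla v\|\leq\tfrac1{10}.$$
Schaefer's fixed point theorem therefore provides a solution for every
$\tau$. By Chebyshev's inequality, there is a set of positive measure on
which $|f|$, $|p|$ and $|\chi-2|$ are all less than $\frac14$. There $G=0$,
so $\frac12<c<\frac32$. It follows that $\|G\|$ is bounded independently of
$\tau$ and $\theta$.

Since eigenvalues come in fours, $4\cH v\leq2|\cH v|g$. Thus (\ref{pde})
implies $4\theta\cH v\leq(\Delta v+v-\frac12)g$. Let $\Phi$ be smooth and
convex, with $0\leq\Phi'\leq1$ and $\Phi''$ bounded. The Hermitian part of
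$4\,dv\otimes dv$ is at most $|dv|^2g$, so
$$4\theta\,\cH\Phi(v)\leq\big(\Delta\Phi(v)+\Phi'(v)(v-\tfrac12)\big)g .$$
Let $\tau\to\infty$ and $\theta\to1$. A subsequence of the solutions
converges in $L^2$ to a function of mean $1$, again called $v$, with
$v\leq\chi$. Taking $\Phi(v)=v$ gives $\Delta v\geq-3$, so we may take $v$
to be upper semi-continuous, with $e^{t\Delta}v\geq v-3t$ everywhere. Put
$K_s=\{v\geq s\}$. Letting $\Phi$ approximate $(\,\cdot-s)_+$, we see that
$u_0=(v-s)_+$ satisfies $\cT u_0+u_0g\geq0$ as a distribution.

It remains to smooth $u_0$. Put $u_t=e^{t\Delta}u_0$ and
$m_t=(1-\frac1n)\Delta u_t+u_t$, so that
$\cT u_t+u_tg=m_tg-4\cH_0u_t$. The heat semigroup of the rough Laplacian
preserves non-negative symmetric tensors. By (\ref{comm}), therefore,
$m_tg-4e^{-8nt}\cH_0u_t\geq0$. In particular $m_t\geq0$, and for $t\leq1$,
$$\cT u_t+u_tg\geq-Ct\,m_tg=-C\big((1-\tfrac1n)\,t\p_tu_t+tu_t\big)g .$$
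Let $\bar u$ be the average of $u_t$ over $[t_0,t_1]$ with respect to
$dt/t$. As $0\leq u_t\leq2$, we have
$\cT\bar u+\bar ug\geq-C(1/\log(t_1/t_0)+t_1)g$. Choose $t_1$ small, and then
$t_0$ much smaller. Then $u=\bar u+\eta/2$ has all the required properties.
\end{proof}

\section{The Twistor Complex}

Deformations of a quaternionic-K\"ahler structure are governed by
$$\Gamma(S^2H)\xrightarrow{\ D\ }\Gamma(E\otimes S^3H)
\xrightarrow{\ D\ }\Gamma(\Lambda^2E\otimes S^4H).$$
This complex computes the cohomology of the contact line bundle on the
twistor space. Its bundles and operators are real, and we work with real
sections.

\begin{prop}\label{lin}
Let $u$ be admissible. There is a constant $C=C(n)$ such that every
$\mu\in\Gamma(S^2H)$ satisfies
\begin{equation}\label{H0}
\int|\nabla(u^2\mu)|^2+u^2|\nabla u|^2|\mu|^2+u^4|\mu|^2
\leq C\int u^4|D\mu|^2 .
\end{equation}
Moreover, for every $h\in\Gamma(E\otimes S^3H)$ there is a $\mu$ with
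$\int u^4|D\mu|^2\leq\int u^4|h|^2$ and
\begin{equation}\label{H1}
\int u^4|h-D\mu|^2\leq C\int(u^4+u^2|\nabla u|^2)|Dh|^2 .
\end{equation}
\end{prop}
\begin{proof}
Take $w=e^\varphi=u^4$ in Proposition \ref{id}, and put
$$a=\int w|\p\mu|^2,\qquad b=\int w^{-1}|\p'(w\mu)|^2,\qquad
c=\int u^2|\nabla u|^2|\mu|^2 .$$
Since $\Delta u\geq-2u$, the first identity gives
$a\geq b-2c+12\int w|\mu|^2$. By (\ref{CG}),
$3b\geq\int w|\p\mu+\mu\,\p\varphi|^2$, while
$\int w|\mu\,\p\varphi|^2=8c$. Hence $8c\leq\frac72b+7a$. These inequalities
bound $b$, $c$ and $\int w|\mu|^2$ by multiples of $a$, which proves
(\ref{H0}).

Now let $D\mu$ be the orthogonal projection of $h$ to the image of $D$, for
the weight $w$. It exists by (\ref{H0}), and $\mu$ is smooth by ellipticity.
Put $h'=h-D\mu$. Integrating by parts, we see that orthogonality means
$\langle D'(wh'),\kappa\rangle=0$. Thus $q(D'(wh'))\geq0$, and (\ref{CG})
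gives
$$\int w^{-1}q(\p'(wh'))\geq\tfrac14\int w\,q(Dh+\p\varphi\wedge h').$$
We also have
\begin{gather*}
\int w\,q(\p\varphi\wedge h')
=[w\,\p\varphi\wedge\p'\varphi\wedge h'\wedge\sigma h'],\\
\p\p'\varphi+\tfrac14\p\varphi\wedge\p'\varphi=4\,\p\p'u/u .
\end{gather*}
The second identity of Proposition \ref{id} therefore implies
$$\int u^3\big\langle(12(n-1)u+2\cT u)h',h'\big\rangle
\leq C\int u^4|Dh|^2+u^3|\nabla u||Dh||h'| .$$
The left side is at least $10\int u^4|h'|^2$, and (\ref{H1}) follows.
\end{proof}

The section $\mu$ is as rough as the weight, so it cannot serve as a gauge
transformation in a non-linear problem. The next lemma replaces it by a
polynomial near any point where $u$ is not small. It is a Schauder estimate,
proved by excess decay in the manner of Campanato. Polynomial sections near
$x$ are defined using normal coordinates and radially parallel frames. We
write $|h|_{k,\rho}=\max_{l\leq k}\sup_{B(x,\rho)}\rho^l|\nabla^lh|$.

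\begin{lem}\label{sch}
Let $k\geq2$. There are constants $C,\rho_k>0$, depending only on $k$, $n$
and bounds for the geometry near $x$, with the following property. Let
$\rho\leq\rho_k$, $t=2^{-J}\rho$ and $0<r\leq\frac12$. Let $u\leq3$ be
admissible, with $u(x)\geq r$. Suppose that, on $B(x,\rho)$,
$$|h|_{k,\rho}\leq1,\qquad\|u^2\mu\|_{L^2}\leq\rho^{2n+1},\qquad
\|u^2(h-D\mu)\|_{L^2}\leq(t/\rho)^kt^{2n}.$$
Then there is a polynomial section $P$ of degree at most $k$ such that
$|P|_{k,\rho}\leq r^{-C}\rho$ and, on $B(x,t)$,
$$\sup|h-DP|+t^{-2n-1}\|u^2(\mu-P)\|_{L^2}\leq r^{-C}(t/\rho)^{k-1}.$$
\end{lem}
\begin{proof}
Rescale so that $\rho=1$. Put $t_j=2^{-j}$, $B_j=B(x,t_j)$ and
$S_j=\sup_{B_j}u\in[r,3]$. For a polynomial $P$ of degree at most $k$, let
$|P|$ be the norm of its coefficients, and set
$$X_j(P)=\sup_{B_j}|h-DP|+t_j^{-2n-1}S_j^{-2}\|u^2(\mu-P)\|_{L^2(B_j)} .$$
Call $j<J$ {\em good} if $S_{j+1}\geq(1-\varepsilon)S_j$. We claim that
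$\varepsilon$, $\rho_k$, $C_1$, $C_2$ can be chosen so that, for each good
$j$ and each $P$, there is a $P'$ with
\begin{equation}\label{decay}
X_{j+1}(P')\leq2^{-k}A,\qquad|P'-P|\leq C_2t_j^{1-k}A,
\end{equation}
where $A=X_j(P)+C_1t_j^k(r^{-2}+|P|)$.

Fix $C_2$ larger than the coefficient norm of every polynomial of degree at
most $k$ whose $L^2$ norm on the unit ball is at most $1$. Suppose that the
claim fails along a sequence with $\varepsilon,\rho_k,1/C_1\to0$. Rescale
$B_j$ to the unit ball, and divide $u$ by $S_j$. Put $\nu=(\mu-P)/(t_jA)$
and $\hat h=(h-DP)/A$. Then $D$ converges to the flat operator $D_0$, and
$$|\hat h|\leq1,\qquad\|u^2\nu\|_{L^2}\leq1,\qquad
\|u^2(\hat h-D\nu)\|_{L^2}\leq1/C_1 .$$
By Taylor's theorem, $\hat h$ is within $O(1/C_1)$ of a polynomial of degree
less than $k$. So a subsequence converges uniformly to such a polynomial
$h_\infty$.

The function $1-u$ is non-negative, has Laplacian at most $o(1)$, and has
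infimum $o(1)$ on the ball of radius $\frac12$. By the weak Harnack
inequality, $u\to1$ in $L^1_{\rm loc}$. Since
$2|\nabla u|^2\leq\Delta(u^2-1)+o(1)$, also $\nabla u\to0$ in
$L^2_{\rm loc}$. Now apply (\ref{H0}) to cut-offs of $\nu$, discarding its
third term to make it scale-invariant. It shows that $u^2\nu$ is bounded in
$W^{1,2}_{\rm loc}$ and that $u|\nabla u||\nu|$ is bounded in
$L^2_{\rm loc}$. The latter function tends to zero in $L^1_{\rm loc}$.
Indeed, it is at most $2|\nabla u||u^2\nu|$ where $u\geq\frac12$, and the
remaining set has measure tending to zero.

Hence a subsequence of $u^2\nu$ converges in $L^2_{\rm loc}$ to a solution of
$D_0\nu_\infty=h_\infty$. This solution is smooth, and its Taylor polynomial
of degree $k$ solves the same equation. The kernel of $D_0$ corresponds to
$H^0(\mathbb{CP}_{2n+1},\mathcal O(2))$ and consists of polynomials of
degree at most $2$. Thus $\nu_\infty$ equals its Taylor polynomial. But then
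$P'=P+t_jA\,\nu_\infty(\cdot/t_j)$ satisfies (\ref{decay}) far out in the
sequence. This contradiction proves the claim.

Start with $P_0=0$. Use (\ref{decay}) to define $P_{j+1}$ when $j$ is good,
and put $P_{j+1}=P_j$ otherwise. Let
$$b_j=r^{-2}+|P_j|+2C_2t_j^{1-k}X_j(P_j).$$
Then $b_0\leq Cr^{-2}$. If $j$ is good, $b_{j+1}\leq(1+2C_1C_2t_j)b_j$.
Otherwise $b_{j+1}\leq C(S_j/S_{j+1})^2b_j$, and this happens at most
$\varepsilon^{-1}\log(3/r)$ times. So $b_J\leq r^{-C}$, and we take $P=P_J$.
\end{proof}

\section{Rigidity}

\begin{thm}\label{rig}
Let $M_i$ be negative $4n$-manifolds of bounded volume. Suppose that a fixed
compact $4n$-manifold with boundary $U$ is embedded in each $M_i$, and that
$(g_i,Q_i)$ converges smoothly on $U$. Suppose also that each $M_i$ has an
obstacle $\chi_i$ such that $\{\chi_i\geq0\}$ lies in a fixed compact subset
of the interior of $U$. Then $M_i$ and $M_j$ have isometric universal covers
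for all large $i$ and $j$.
\end{thm}

Write $(M,g,Q)$ for $M_i$, and let $K_s\subset M$ be the sets of Proposition
\ref{weights}. By an {\em $(s,\rho,m)$-approximation} we shall mean a
structure $(g',Q')$ on $K_s^\rho$ which is locally isomorphic to that of
$M_j$ and lies within $\rho^m$ of $(g,Q)$ in $C^3$.

\begin{lem}\label{step}
There are an integer $m_0$ and numbers $\rho(m)>0$, $m\geq m_0$, independent
of $i$ and $j$, with the following property. Let $\rho\leq\rho(m)$,
$r=1/|\log\rho|$ and $s+r\leq\frac12$. If there is an
$(s,\rho,m)$-approximation, then there is an
$(s+r,\rho^{3/2},m+1)$-approximation.
\end{lem}
\begin{proof}
Throughout, $N$ depends only on $n$ and may increase from line to line.
Constants and powers of $r$, even when they depend on $m$, are absorbed by
increasing $N$ and decreasing $\rho(m)$.

{\em Step 1: regularity.} Cut off $g'-g$ outside $K_s^{2\rho/3}$. This gives
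a metric $\tilde g$ on $U$ within $C\rho^{m-3}$ of $g$ in $C^3$. Shrink $U$
slightly. The Jacobi operator $-\Delta-\Ric$ of the inclusion $U\to M$ is
invertible under Dirichlet conditions. By the implicit function theorem,
there is a harmonic map $(U,\tilde g)\to(M,g)$ within $C\rho^{m-3}$ of the
inclusion in $C^{2,\alpha}$. Push $(g',Q')$ forward by this map. On
$K_s^{\rho/2}$, both $g'$ and $g$ now solve the Einstein--DeTurck equation
with background $g$, so their difference solves a linear elliptic system.
Interior estimates, and the fact that $Q'$ is parallel for $g'$, give
\begin{equation}\label{all}
|\nabla^l(g'-g)|+|\nabla^l(Q'-Q)|\leq C_l\,\rho^{m-3-l}
\quad\mbox{on }K_s^{\rho/3},\mbox{ for all }l .
\end{equation}

{\em Step 2: linearization.} We describe the structures by their
$SO(3)$-connections, as Fine \cite{Fi} does in dimension four. Identify $Q'$
with $Q$ by the isometric part of the orthogonal projection. Their
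connections become $A+a$ and $A$, where $|\nabla^la|\leq C_l\rho^{m-4-l}$.

By (\ref{curv}), the curvature of $A$ is
$F=2\sum\omega_\alpha\otimes I_\alpha$, and similarly for $A+a$. So at each
point the curvature of $A+a$ lies in the $GL(T_xM)$-orbit of $F$. This orbit
is an embedded submanifold, and the pair $(g',Q')$ is a smooth function on
it. Its tangent space at $F$ is a quotient of $T^*\otimes T$, in which $S^4H$
does not occur. Hence the $\Lambda^2E\otimes S^4H$ component of $d_Aa$ is
quadratically small. Now
$$T^*\otimes Q=(E\otimes S^3H)\oplus(E\otimes H),$$
and the component in question is $Dh$, where $h$ is the part of $a$ in the
first summand. Thus $|Dh|\leq\rho^{2m-N}$.

{\em Step 3: a rough gauge.} Cut $h$ off outside $K_s^{\rho/4}$, so that it
is defined on $M$. Take $u$ from Proposition \ref{weights}, with $\eta$ very
small. Note that $\int|\nabla u|^2\leq2\int u^2\leq18\Vol(M)$. The
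complement of $K_s^{\rho/4}$ therefore contributes $O(\eta^2)$ to the right
side of (\ref{H1}). Proposition \ref{lin} gives a $\mu$ with
$$\|u^2\mu\|_{L^2}\leq\rho^{m-N},\qquad
\|u^2(h-D\mu)\|_{L^2}\leq\rho^{2m-N}.$$

{\em Step 4: a smooth gauge.} Put $k=\lfloor3m/2\rfloor$, and choose
$t=2^{-J}\rho/4$ between $100\rho^{3/2}$ and $200\rho^{3/2}$. If $m_0$ is
large, then Lemma \ref{sch} applies to $h/\rho^{m-N}$ and $\mu/\rho^{m-N}$
on $B(x,\rho/4)$, for every $x\in K_{s+r}$. We obtain polynomials $P_x$ with
$|P_x|_{k,\rho/4}\leq\rho^{m-N}$ such that, on $B(x,t)$,
$$\|h-DP_x\|_{C^5}+\|u^2(\mu-P_x)\|_{L^2}\leq\rho^{7m/4-N}.$$
Here the derivatives of $h-DP_x$ are bounded by interpolating between its
supremum and its $k$-th derivatives.

Suppose that $x,y\in K_{s+r}$ and $d(x,y)\leq t/2$. Then $u^2(P_x-P_y)$
satisfies the same $L^2$ bound on $B(x,t/2)$. Since $u\leq3$, $u(x)\geq r$
and $\Delta u\geq-2u$, we have $u\geq r/2$ on a subset of this ball of
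relative measure at least $r/C$. On this ball, $P_y$ differs from a
polynomial of degree $k$ in the chart at $x$ by at most $\rho^{7m/4-N}$ in
$C^{10}$. The Remez inequality bounds a polynomial of degree $k$ by its size
on such a subset, at the cost of a power of $r$. Thus
$\|P_x-P_y\|_{C^{10}}\leq\rho^{7m/4-N}$ on $B(x,t/2)$.

Choose a maximal $t/10$-separated subset of $K_{s+r}$. Patch the
corresponding $P_x$ by a partition of unity subordinate to the balls of
radius $t/4$. On $K_{s+r}^{t/10}$, the result $\tilde\mu$ satisfies
$$\|\tilde\mu\|_{C^{10}}\leq\rho^{m-N},\qquad
\|h-D\tilde\mu\|_{C^5}\leq\rho^{7m/4-N}.$$

{\em Step 5: the new approximation.} The map $X\mapsto\iota_XF$ identifies
$TM$ with the summand $E\otimes H$ of $T^*\otimes Q$. Hence
$$a=d_A\tilde\mu+\iota_XF+(h-D\tilde\mu),\qquad\|X\|_{C^9}\leq\rho^{m-N}.$$
The first two terms are the variation of $A$ under an infinitesimal
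automorphism of $Q$ covering $X$. Pull $A+a$ back by the time $-1$ flow of
this automorphism. On $K_{s+r}^{t/20}$, the resulting connection differs from
$A$ in $C^5$ by at most $\rho^{7m/4-N}+\rho^{2m-N}$. Its curvature
determines the pull-back of $(g',Q')$, which is therefore within
$\rho^{7m/4-N}$ of $(g,Q)$ in $C^3$. Finally, $7m/4-N\geq3(m+1)/2$ when
$m_0$ is large.
\end{proof}

\noindent{\bf Proof of Theorem \ref{rig}.}
Fix $\rho_0\leq\min(\rho(m_0),e^{-6})$. For large $i$ and $j$, the structure
$(g_j,Q_j)$ is a $(0,\rho_0,m_0)$-approximation. Put
$\rho_{l+1}=\rho_l^{3/2}$, so that $\sum1/|\log\rho_l|\leq\frac12$. Choose
integers $m_l\to\infty$, increasing so slowly that $m_{l+1}\leq m_l+1$ and
$\rho_l\leq\rho(m_l)$. Lemma \ref{step} produces
$(s_l,\rho_l,m_l)$-approximations for all $l$, with $s_l\leq\frac12$.

Now evaluate (\ref{all}) at a point of $K_{1/2}$. The curvature of $M$ and
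all its covariant derivatives, in a frame at that point, are limits of the
corresponding quantities for $M_j$ in a sequence of frames. Since $M_j$ is
compact, they are attained in some frame of $M_j$. Einstein metrics are
real-analytic, so $M$ and $M_j$ are locally isometric, and their universal
covers are isometric. \hfill\rule{.5em}{1em}

\section{Killing Fields and Collapse}

We need a regularized form of the Bochner formula for commuting Killing
fields, which was used to study collapse by Rong \cite{R} and Naber--Tian
\cite{NT}.

\begin{lem}\label{ab}
Consider a connected manifold with $\Ric=-\lambda g$, $\lambda\geq0$, and
$|R|+|\nabla R|\leq1$. Let $\xi_1,\dots,\xi_k$ be a basis of a non-zero
abelian algebra of Killing fields. For $0<\varepsilon\leq1$, put
$$\phi_\varepsilon=\tfrac12\log\det\big(\langle\xi_a,\xi_b\rangle
+\varepsilon\langle\nabla\xi_a,\nabla\xi_b\rangle\big).$$
Then $d\phi_\varepsilon$ is independent of the basis, and
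$\Delta\phi_\varepsilon\geq-C$, where $C$ depends only on the dimension.
The $\xi_a$ are pointwise independent almost everywhere, and wherever they
are, $\lim_{\varepsilon\to0}\Delta\phi_\varepsilon\geq\lambda$.
\end{lem}
\begin{proof}
A change of basis adds a constant to $\phi_\varepsilon$. At a given point we
may therefore assume that the matrix in question is the identity. Put
$G_{ab}=\langle\xi_a,\xi_b\rangle$ and
$m=\varepsilon\sum|\nabla\xi_a|^2\leq k$. Since $|\nabla^2\xi|\leq C|\xi|$
and $\Delta\xi=\lambda\xi$, direct calculation gives
$$\Delta\phi_\varepsilon\geq\lambda(k-m)
+\Big(\sum|\nabla\xi_a|^2-\tfrac12|\nabla G|^2\Big)-C(m+\varepsilon).$$
Because the fields commute, $\nabla G_{ab}=-2\nabla_{\xi_b}\xi_a$, and this
vector is orthogonal to all the $\xi_c$. Each $\nabla\xi_a$ is skew and
$G\leq1$, so the expression in parentheses is non-negative. Where the
$\xi_a$ are independent, $m\to0$ as $\varepsilon\to0$.

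Finally, suppose that a field $\xi$ of the algebra vanishes at a point where
the orbits have maximal dimension. There the skew map $\nabla\xi$ kills the
tangent space of the orbit and also takes values in it. So $\nabla\xi=0$,
and $\xi=0$. Independence almost everywhere follows by analyticity.
\end{proof}

\begin{prop}\label{cover}
Only finitely many negative manifolds of volume at most $V$ have a given
Riemannian universal cover $X$.
\end{prop}
\begin{proof}
Let $G$ be the isometry group of $X$, let $\mathfrak g$ be its Lie algebra,
and let $M=X/\Gamma$ be one compact quotient. If $\mathfrak g=0$, then $G$
is finitely generated. The quotients in question correspond to subgroups of
bounded index, and there are finitely many of these.

Suppose that $\mathfrak g\neq0$. If its radical were non-zero, it would
contain a non-zero characteristic abelian ideal. The corresponding
$d\phi_\varepsilon$ would descend to $M$, and
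$\int_M\Delta\phi_\varepsilon=0$ would contradict Lemma \ref{ab} and Fatou's
lemma. So $\mathfrak g$ is semi-simple. It has no compact ideals, since an
orthonormal basis of their sum would give a non-constant subharmonic
function $\sum|\xi_a|^2$ on $M$.

The identity component $G_0$ is open, so $\Gamma\cap G_0$ is a cocompact
lattice in it, and has Zariski-dense adjoint image by Borel's density
theorem. By \cite{C1}, there is a non-constant $\Gamma$-equivariant harmonic
map from $X$ to the symmetric space of $\mathfrak g$. Corlette's Bochner
formula for the parallel four-form \cite{C2} shows that this map is totally
geodesic. Since $X$ is irreducible, the map is a homothetic immersion, and
$X$ is symmetric. Wang's theorem \cite{W} now applies: an irreducible
symmetric space of non-compact type and dimension greater than $3$ has only
finitely many quotients of volume at most $V$.
\end{proof}

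Let $r_W(x)$ be the largest $r\leq1$ such that $|W|\leq r^{-2}$ on $B(x,r)$.
The next estimate requires no lower volume bound. It follows Hamilton's
derivation of monotonicity from a matrix Harnack inequality \cite{H1,H2}. As
in the K\"ahler case \cite{CN}, we use only the Hermitian part of that
inequality.

\begin{lem}\label{tail}
On a negative manifold, $\Vol\{r_W<s\}\leq C(n)\,s^4\int_M|W|^2$ for all
$s\leq s_0(n)$.
\end{lem}
\begin{proof}
Let $p_t=e^L$ be the heat kernel based at $x$, with $t\leq1$, and let $d$ be
the distance from $x$. Let $V(t)$ be a smooth function comparable to
$\Vol B(x,\sqrt t)$, with $V'\leq CV/t$. Put $\ell=C_0-L-\log V$, where
$C_0=C_0(n)$ is large. The estimates of Li--Yau \cite{LY} and the gradient
and Laplacian estimates of Hamilton \cite{H1} depend only on the Ricci
bound. They show that $\ell$ is comparable to $1+d^2/t$ and that
$|\nabla L|^2+|\Delta L|\leq C\ell/t$.

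Let $\cL=\p_t-\Delta-2\nabla_{\nabla L}$. Then
$\cL\ell=|\nabla L|^2-V'/V\geq-\ell/t$. As $W$ contributes nothing to
Hermitian parts,
$$\cL(\cH L)\geq2(\cH L)^2-C(|\nabla L|^2+|\cH L|)g .$$
Let $\lambda$ be the least eigenvalue of $\cH L+g/2t$, and put
$\beta=B+\varepsilon t^{-1/2}$. Hamilton's matrix estimate \cite{H1} gives
$\lambda\geq-C_M\ell$, with a constant depending on $M$. So
$\lambda+\beta\ell>0$ for small $t$. At a first zero of this function, the
maximum principle would give
$$0\geq2\beta^2\ell^2+2\beta\ell/t-C(\beta\ell+\ell/t)-\tfrac32\beta\ell/t,$$
which is absurd if $B=B(n)$ is large. Letting $\varepsilon\to0$, we conclude
that $\cH L\geq-(1/2t+B\ell)g$.

The tensor $T_{ij}=W_{iabc}W_{jabc}$ is non-negative and Hermitian, with
trace $|W|^2$. The Bianchi identity gives
$4\operatorname{div}T=d|W|^2$. Hence $\Theta_x(t)=t^2\int|W|^2p_t$ satisfies
$$\Theta_x'=2\Theta_x/t+4t^2\int\langle T,\nabla^2p_t\rangle
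\geq-4Bt^2\int\ell\,|W|^2p_t\geq-C\Theta_x(bt),$$
for some $b=b(n)>1$ and all $t\leq1/b$. The Harnack inequality gives
$\Theta_x(t)\leq C\Theta_x(\tau)$ for $\tau/b\leq t\leq\tau$. Thus
$\sup_{t\leq\tau}\Theta_x\leq C\Theta_x(\tau)+C\tau\sup_{t\leq\tau}\Theta_x$,
and so
\begin{equation}\label{mono}
\Theta_x(t)\leq C\Theta_x(\tau)\qquad\mbox{for }t\leq\tau\leq\tau_0(n).
\end{equation}

Suppose that $r_W(x)<s$. The usual point selection gives $y\in B(x,3s)$ and
$\delta\leq s$ such that $|W|(y)=\delta^{-2}$ and $|W|\leq4\delta^{-2}$ on
$B(y,\delta)$. Elliptic estimates for the metric pulled back by $\exp_y$
give $|\nabla W|\leq C\delta^{-3}$ near $y$. Hence
$\Theta_y(\delta^2)\geq c$. By (\ref{mono}) and the Harnack inequality,
$\Theta_x(2s^2)\geq c'$. But
$\int_M\Theta_x(2s^2)\,dx=4s^4\int_M|W|^2$, and the lemma follows.
\end{proof}

\begin{prop}\label{KM}
A negative manifold with $\int|W|^2\leq\Lambda\Vol(M)$ contains a unit ball
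of volume at least $v_0(n,\Lambda)>0$.
\end{prop}
\begin{proof}
Otherwise there is a sequence $M_i$ in which the volumes of all unit balls
tend uniformly to zero. Fix a small $s>0$. Choose $\psi_i:M_i\to[0,1]$ equal
to $0$ where $r_W\leq s$ and to $1$ where $r_W\geq2s$, with
$|\nabla^l\psi_i|\leq C_ls^{-l}$. Put $\delta=c(n)s$, with $c(n)$ small.

To an orthonormal frame $f$ at a point with $r_W\geq s/2$, attach a triple
$(g,\psi,\Sigma)$ on the ball $B_\delta\subset\mathbb R^{4n}$. Here $g$ and
$\psi$ are pulled back by the exponential map, and $\Sigma$ is the set of
frames over $B_\delta$ which this map sends to $f$. The triples lie in a
compact metrizable space, for smooth convergence of $(g,\psi)$ and Chabauty
convergence of $\Sigma$. Push forward the Liouville probability measures,
restricted to the frames considered, and let $\nu$ be a weak limit.

The injectivity radius tends to zero at the points considered. By Fukaya's
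theorem \cite{Fu,CFG}, for each triple in the support of $\nu$, the set
$\Sigma$ is, near the central frame, an orbit of a local Lie group of
isometries with non-zero nilpotent Lie algebra. Let $\mathfrak z$ be the
center of this algebra. It is a non-zero abelian algebra of Killing fields,
and a Borel function of the triple. Form $\phi_\varepsilon$ from
$\mathfrak z$, and apply Lemma \ref{ab} at scale $\delta$.

Normalize the basis of $\mathfrak z$ by its $1$-jets at the origin, at this
scale. By compactness and generic independence, $\phi_\varepsilon\leq C$ on
$B_{\delta/2}$ and $\sup_{B_{\delta/10}}\phi_\varepsilon\geq-C$. Since also
$\Delta\phi_\varepsilon\geq-C\delta^{-2}$, the average of
$|\nabla\phi_\varepsilon|$ over $B_{\delta/10}$ is at most $C/s$, uniformly
for small $\varepsilon$.

The measure $\nu$ has the following invariance property. Take a bounded
Borel function of the germ of $(g,\psi,\mathfrak z)$ at the origin, which
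vanishes when $\psi(0)=0$. Its integral is unchanged if the germ is
recentered at a fixed $y\in B_{\delta/10}$, with the frame moved by parallel
transport. Indeed, on $M_i$ recentering is the flow of a standard horizontal
vector field, which preserves Liouville measure. It acts continuously on
triples if the ball is shrunk, so the resulting identity of measures passes
to the limit.

Differentiating this invariance in $y$ gives
$$\int\psi\,\Delta\phi_\varepsilon\,d\nu
=-\int\langle\nabla\psi,\nabla\phi_\varepsilon\rangle\,d\nu ,$$
where the integrands are evaluated at the origin. Averaging over $y$
instead, and using Lemma \ref{tail}, we bound the right side by
$$Cs^{-2}\,\nu\{\psi\mbox{ is not constant}\}\leq C\Lambda s^2 .$$
Averaging also shows that a basis of $\mathfrak z$ is independent at the
origin, almost everywhere for $\psi\,d\nu$. By Lemma \ref{ab} and Fatou's
lemma, the lower limit of the left side as $\varepsilon\to0$ is at least
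$4(n+2)(1-C\Lambda s^4)$. For small $s$ this is a contradiction.
\end{proof}

\section{The Finiteness Theorem}

\setcounter{main}{1}
\begin{main}[Bounded Volume]
Only finitely many negative $4n$-manifolds have volume at most $V$ and
contain a unit ball of volume at least $v_0$.
\end{main}
\begin{proof}
Let $M$ be such a manifold, and let $B(p,1)$ be the ball. We construct an
obstacle. For any set $S$ and any $r\leq1$, the Ricci bound provides a smooth
cut-off with values in $[0,1]$, equal to $1$ on $S^r$ and to $0$ outside
$S^{2r}$, whose Laplacian is bounded by $Cr^{-2}$. (Compose the heat
regularization of $d(\cdot,S)$ at time $cr^2$ with a function of one
variable.)

Apply (\ref{gap}) to the distance from $p$. It shows that the relative
volume of $M\setminus B(p,R)$ tends to zero as $R\to\infty$, at a rate
depending only on $V/v_0$. Let $f$ be the cut-off for this set, with $r=1$.
Fix $R=R(n,V,v_0)$ so that $\|f\|+\|\Delta f\|\leq1/200$, in the norm of \S2.

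Let $S_r$ be the set of points of $B(p,R)$ with harmonic radius at most $r$.
By the theorem of Jiang and Naber \cite{JN} on non-collapsed manifolds with
bounded Ricci curvature,
$$\Vol(S_r^{2r})\leq C(n,v_0,R)\,r^4 .$$
Let $f_l$ be the cut-off for $S_r$ with $r=4^{-l}$. Then
$\|\Delta f_l\|\leq C$, and the functions $\Delta f_l$ are non-zero on
disjoint sets. So the average $\bar f$ of $f_L,\dots,f_{2L-1}$ satisfies
$\|\bar f\|+\|\Delta\bar f\|\leq C/\sqrt L$. For a suitable
$L=L(n,V,v_0)$, therefore,
$$\chi=2-3(f+\bar f)$$
is an obstacle. The set $\{\chi\geq0\}$ lies in $B(p,R)$, and the harmonic
radius is at least $4^{-2L}$ on it.

Now suppose that there were infinitely many such manifolds $M_i$, pairwise
non-isometric. A subsequence converges in the pointed Gromov--Hausdorff
sense. Since the metrics are Einstein, they converge smoothly wherever the
harmonic radius is bounded below, and we may assume that the parallel bundles
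$Q_i$ do too. The sets $\{\chi_i\geq0\}$ accumulate in a compact subset of
this regular region. Let $U$ be a compact smooth neighborhood of that subset.
Theorem \ref{rig} shows that infinitely many $M_i$ have the same universal
cover, contradicting Proposition \ref{cover}.
\end{proof}

\setcounter{main}{0}
\begin{main}[Finiteness Theorem]
Only finitely many negative $4n$-manifolds satisfy $\int|R|^2\leq\Lambda$.
In particular, only finitely many have given values of $p_1(Q)^n$ and
$p_1(M)p_1(Q)^{n-1}$.
\end{main}
\begin{proof}
By (\ref{curv}), $p_1(Q)$ is represented by a universal non-zero multiple of
$\Omega=\sum\omega_\alpha\wedge\omega_\alpha$. Thus $\Vol(M)$ is a fixed
multiple of the integer $p_1(Q)^n[M]$, and so is at least $c(n)>0$. On the
other hand, $|R|^2=|R_0|^2+|W|^2$, and $|R_0|$ is a positive constant. The
hypothesis therefore bounds both $\Vol(M)$ and the mean of $|W|^2$.
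Proposition \ref{KM} and Theorem B now give the first assertion.

If $\beta$ is a $2$-form in $\mathfrak{sp}(n)$, then
$\beta\wedge\beta\wedge\Omega^{n-1}$ is a fixed non-zero multiple of
$|\beta|^2d\Vol$. Hence
$\tr(R\wedge R)\wedge\Omega^{n-1}=(c_1+c_2|W|^2)\,d\Vol$, with $c_2\neq0$.
So the two characteristic numbers determine $\int|R|^2$.
\end{proof}

\section{Other Results}

Under mild additional hypotheses, Wang's theorem extends with a volume bound
alone.

\begin{cor}
Only finitely many negative $4n$-manifolds of volume at most $V$ have
non-zero simplicial volume or non-positive sectional curvature.
\end{cor}
\begin{proof}
In the first case, Gromov's isolation theorem \cite{G} provides a unit ball
of volume at least $v_0(n)$, and Theorem B applies. In the second, the
Einstein condition bounds $|R|$, and Theorem A applies.
\end{proof}

There is also no quaternionic-K\"ahler Dehn filling.

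\begin{cor}
If a sequence of negative manifolds converges smoothly, in the pointed
sense, to a complete manifold of finite volume, then the limit is compact.
\end{cor}
\begin{proof}
For large fixed $R$ and all large $i$, the function $(1-d(p_i,\cdot)/R)_+$
has Rayleigh quotient less than $1$. By (\ref{gap}), this forces
$\Vol(M_i)\leq2\Vol B(p_i,R)$. By Theorem B, the sequence contains only
finitely many isometry types.
\end{proof}

One possibility remains open. An infinite family of negative manifolds of
bounded volume would have to collapse at every point, with
$\int|W|^2\to\infty$. Our methods do not exclude such a family.

\end{document}
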